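\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Id}{\mathbb I}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\kl}{\underline{\kappa}}
\newcommand{\ku}{\overline{\kappa}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lL}{\lambda_{\mathsf L}}
\newcommand{\lS}{\lambda_{\mathsf S}}

\title{A Short Proof of the Lasso and Slope Oracle Inequalities for Discretely Observed L\'evy-driven Ornstein--Uhlenbeck Processes}
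\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp oracle inequalities of Dexheimer and Jeszka for Lasso and Slope drift estimators of a discretely observed L\'evy-driven Ornstein--Uhlenbeck process. Both the empirical covariance and the noise are controlled by one exponential inequality, which we prove in a few lines. No chaining, majorizing measures, coupling or self-normalization is needed, and the two estimators are treated together. The numerical constants of the original bounds are kept, under a weaker condition on the observation length. One variance factor in the original statement needs a correction for coarse sampling. We make this correction and show that the statement is false without it.
\end{abstract}

\section{Introduction}

Sparse estimation by the Lasso \cite{Tib} and by Slope \cite{Bog} is well understood in linear regression, where both methods attain the minimax rate with tuning parameters that do not depend on the confidence level \cite{BLT}. A counterpart in continuous time is the estimation of a sparse drift matrix $A_0\in\R^{d\times d}$ in the Ornstein--Uhlenbeck (OU) equation
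\begin{equation}\label{eq:sde}
\mathrm dX_t=-A_0X_t\dd t+\mathrm dZ_t,\qquad t\ge0 .
\end{equation}
Dexheimer and Jeszka \cite[Theorem 3.1]{DJ} treat this problem when $Z$ is a square-integrable L\'evy martingale and $X$ is seen only on a grid in $[0,T]$. Their oracle inequalities have leading constant one and a stochastic error of order $s\log(2\e d^2/s)/T$, where $s$ is the sparsity. The purpose of this paper is to prove these inequalities by simpler means.

\paragraph{Main Contributions}
\begin{enumerate}
\item The noise is handled without chaining (Proposition \ref{prop:noise}). A union bound controls its $k$ largest entries, for every $k$. We then cut at the last entry that exceeds a multiple of its Slope weight. The entries before the cut have small Euclidean norm, and those after it are absorbed by the penalty. The quadratic variation of the noise never has to be estimated.
\item A single inequality (Lemma \ref{lem:exp}) covers the dependence between observations, the removal of large increments and the noise. Its only inputs are the Golden--Thompson inequality and the convexity of the trace exponential.
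\item We keep the constants $3$, $3$ and $48$ of \cite{DJ}, and the sample complexity required there implies ours. The two universal constants left unspecified in \cite{DJ} become explicit.
\item The variance bound in \cite[Lemma A.3]{DJ} misses a factor $2$ in an exponent. We obtain the theorem as printed whenever that bound is true, and also whenever the sampling distance $\Delta_n$ satisfies $\Delta_n\|A_0\|\le1/2$. In all other cases we obtain it with the exponent corrected. Proposition \ref{prop:counter} shows that some correction is unavoidable.
\end{enumerate}

\paragraph{Related Work}
Gaussian OU processes under continuous observation were studied in \cite{GM,CMP}, and L\'evy-driven ones in \cite{DS}, where the noise is bounded by generic chaining. The proof in \cite{DJ} chains twice: first for the quadratic variation, using the mixed-tail bound of \cite{Dir}, and then for the martingale, using \cite{DvZ} and the majorizing measure theorem. For the empirical covariance it combines Berbee's coupling with the matrix Bernstein and matrix Freedman inequalities. The extension to low-rank-plus-sparse drifts in \cite{Pal} imports these estimates. It writes the larger exponent in its truncation term, but keeps the original one in the tuning parameters. We know of no other proof of the theorem.

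Several of our ingredients are borrowed. The split of the error into discretization, truncation and martingale terms is that of \cite{DJ}. Lemma \ref{lem:basic} and the comparison of penalties in Section \ref{sec:final} follow \cite[Lemmas A.1 and A.2]{BLT}. The form of Proposition \ref{prop:noise} comes from \cite[Theorem 4.1]{BLT}, which is proved there by Gaussian concentration. Union bounds over sparse nets are standard, and cutting at a last crossing is the step-up rule of \cite{BH}, brought to sparse estimation in \cite{ABDJ}. For lag one, Lemma \ref{lem:exp} also follows from Tropp's supermartingale \cite{Tro}, which rests on Lieb's concavity theorem. The use of Golden--Thompson for such bounds is due to \cite{AW,Oli}. Averaging over subsequences goes back to \cite[Section 5]{Hoe}, and lagged martingales replace coupling in, for example, \cite{AD}.

\paragraph{Structure}
Section \ref{sec:prelim} describes the model and the estimators. The theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}, and Section \ref{sec:concl} concludes. Appendix \ref{app} compares our assumptions with those of \cite{DJ} and contains the counterexample.

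\section{Preliminaries and Notation}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $\Id$ for the identity matrix and $\preceq$ for the semidefinite order. The Euclidean norm of a vector and the spectral norm of a matrix are denoted by $\|\cdot\|$. For $M\in\R^{d\times d}$, the norms $\|M\|_1$ and $\|M\|_2$ are taken entrywise, and $\langle M,M'\rangle=\tr(M^\top M')$. We call $M$ $s$-sparse if it has at most $s$ nonzero entries. With $M_1^\#\ge\dots\ge M^\#_{d^2}$ the ordered absolute values of the entries, the Slope norm is
\[
\|M\|_\star=\sum_{j=1}^{d^2}w_jM_j^\#,\qquad w_j=\sqrt{\log(2d^2/j)} .
\]

The proof uses three textbook facts.
\begin{enumerate}[(F1)]
\item For symmetric matrices, $\tr\e^{H+Y}\le\tr(\e^H\e^Y)$ (Golden--Thompson, \cite[Section IX.3]{Bha}).
\item The function $\Phi(H)=\tr\e^H$ is convex on symmetric matrices, with gradient $\e^H$ \cite[Section 2]{Car}.
\item The unit sphere of $\R^k$ has a $1/2$-net $\mathcal N$ of at most $5^k$ points \cite[Corollary 4.2.13]{Ver}. Consequently $\|y\|\le2\max_{U\in\mathcal N}U^\top y$ for all $y\in\R^k$.
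\end{enumerate}

\subsection{Mathematical Model}

Let $X$ solve \eqref{eq:sde}, where $Z$ is a L\'evy process independent of $X_0$, with Gaussian covariance $C$ and L\'evy measure $\nu$. Put $\boldsymbol\nu_2=\int zz^\top\nu(\mathrm dz)$ and $\mathcal F_t=\sigma(X_0,Z_u:u\le t)$. Fix a bounded Borel set $B\subset\R^d$ of radius $b=\sup_{x\in B}\|x\|$. As in \cite{DJ}, we assume the following.
\begin{enumerate}
\item[$(\mathcal A_0)$] All eigenvalues of $A_0$ have positive real part, $Z$ is a square-integrable martingale, $X$ is stationary with marginal law $\mu$, and $C_\infty(B)=\int_Bxx^\top\mu(\mathrm dx)$ is positive definite.
\end{enumerate}
The smallest and largest eigenvalues of $C_\infty(B)$ are denoted by $\kl$ and $\ku$. With $P_t$ the transition kernel of $X$, its $\beta$-mixing coefficients are
\[
\beta(t)=\int\sup_{E}|P_t(x,E)-\mu(E)|\,\mu(\mathrm dx).
\]
Under $(\mathcal A_0)$ there are $c_1,c_2>0$ with $\beta(t)\le c_1\e^{-c_2t}$ for all $t\geq0$ \cite{Mas}. These constants enter the sample complexity of \cite{DJ}.

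We observe $X$ at the times $t_i=i\Delta_n$, $i=0,\dots,n$, and set $T=n\Delta_n$ and $a=\Delta_n\|A_0\|$. Solving \eqref{eq:sde} over one step gives
\begin{equation}\label{eq:ar}
\Delta X_i:=X_{t_i}-X_{t_{i-1}}=(\e^{-\Delta_nA_0}-\Id)X_{t_{i-1}}+\zeta_i,
\qquad
\zeta_i=\int_{t_{i-1}}^{t_i}\e^{-(t_i-u)A_0}\dd Z_u .
\end{equation}
The $\zeta_i$, called $\Delta\tilde Z_i$ in \cite{DJ}, are centered and identically distributed, and $\zeta_i$ is independent of $\mathcal F_{t_{i-1}}$.

\subsection{The Lasso and Slope Estimators}

Given a truncation level $\eta>0$, let
\[
x_i=X_{t_{i-1}}\1_B(X_{t_{i-1}}),\qquad
\chi_i=\1_B(X_{t_{i-1}})\1\{\|\Delta X_i\|<\eta\},\qquad
\langle M,M'\rangle_n=\frac1n\sum_{i=1}^n\chi_i(Mx_i)^\top M'x_i .
\]
The associated seminorm $\|M\|_n$ is the empirical norm $\|MX\|_{l_n^2(B,X,\eta)}$ of \cite{DJ}. Their pseudo-likelihood is
\[
\mathcal L_n(A)=\frac1T\sum_{i=1}^n\chi_i(Ax_i)^\top\Delta X_i+\frac12\|A\|_n^2 .
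\]
The Lasso estimator $\hat A_{\mathsf L}$ minimizes $\mathcal L_n+\lL\|\cdot\|_1$, and the Slope estimator $\hat A_{\mathsf S}$ minimizes $\mathcal L_n+\lS\|\cdot\|_\star$. We also set
\[
\eta_\pm=\eta\pm b(\e^a-1),\qquad p=\P(\|\zeta_1\|\le\eta_-).
\]

\section{Main Results}\label{sec:main}

The size of the noise is measured by any number $\sigma^2$ such that
\begin{equation}\label{eq:V}
\lambda_{\max}\big(\E[\zeta_1\zeta_1^\top]\big)\le\tfrac{21}{20}\Delta_n\sigma^2,
\end{equation}
and we put $\gamma=\sigma^2(\ku\vee1)$. Admissible choices are listed in Remark \ref{rem}. For $\ep_0\in(0,1)$ we impose the following condition on the sample size.
\begin{enumerate}
\item[$(\mathcal T)$] We have $p>0$, and for some $\ell\in\N$,
\[
n\ge48\Big(\ell\vee\frac1p\Big)\frac{b^2}{\kl}\log\frac{4d}{\ep_0},\qquad
\beta(\ell\Delta_n)\le\frac{\ep_0\kl}{400b^2},\qquad
\gamma T\ge20b^2\eta_+^2\Big(d^2+\log\frac2{\ep_0}\Big).
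\]
\end{enumerate}
By Lemma \ref{lem:T}, this condition follows from the requirement $T\ge T_\star(\ep_0,\eta)$ of \cite{DJ}.

\begin{theorem}\label{thm}
Assume $(\mathcal A_0)$, \eqref{eq:V} and $\eta\ge2b(\e^a-1)$. Let $\ep_0\in(0,1)$, and suppose that $T\ge T_\star(\ep_0,\eta)$ or, more generally, that $(\mathcal T)$ holds. Put $c_\star=48$ and
\[
\mathcal E=3\Delta_n^2\ku\|A_0\|_2^4\Big(\frac12+\frac16\e^{\Delta_n\|A_0\|_2}\Delta_n\|A_0\|_2\Big)^2+\frac{3\sigma^2}{\Delta_n}\P(\|\zeta_1\|\ge\eta/2).
\]
For every $\ep\in(0,1)$ there is an event of probability larger than $1-\ep_0-\ep$ on which the following statements hold for all $s\in[d^2]$ and all $s$-sparse $A\in\R^{d\times d}$.
\begin{enumerate}[a)]
\item If $\lL\ge2c_\star\sqrt{\gamma\log(2\e d^2/s)/T}$, then
\[
\|\hat A_{\mathsf L}-A_0\|_n^2+\lL\|\hat A_{\mathsf L}-A\|_1\le\|A-A_0\|_n^2+\mathcal E
+\frac{48\lL^2}{\kl\,\P(\|\zeta_1\|\le\eta/2)}\Big(s\vee\frac{\log(2/\ep)}{\log(2\e d^2/s)}\Big).
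\]
\item If $\lS\ge2c_\star\sqrt{\gamma/T}$, then
\[
\|\hat A_{\mathsf S}-A_0\|_n^2+\lS\|\hat A_{\mathsf S}-A\|_\star\le\|A-A_0\|_n^2+\mathcal E
+\frac{48\lS^2}{\kl\,\P(\|\zeta_1\|\le\eta/2)}\Big(s\log\frac{2\e d^2}{s}\vee\log\frac2\ep\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}[a)]
\item The statement of \cite[Theorem 3.1]{DJ} is the one above with
\[
\sigma^2=\sigma_0^2:=\lambda_{\max}(C+\boldsymbol\nu_2)\,\e^{a},
\]
and \cite[Lemma A.3]{DJ} claims \eqref{eq:V} for this value, even without the factor $21/20$. What It\^o's isometry gives is
\[
\lambda_{\max}\big(\E[\zeta_1\zeta_1^\top]\big)\le\lambda_{\max}(C+\boldsymbol\nu_2)\int_0^{\Delta_n}\|\e^{-uA_0}\|^2\dd u\le\Delta_n\sigma_0^2\,\frac{\sinh a}{a}.
\]
Since $2\sinh(1/2)<21/20$, the choice $\sigma_0^2$ is admissible if $a\le1/2$, and thus in the high-frequency regime. It is admissible for every $a$ if $A_0+A_0^\top\succeq0$, because then $\|\e^{-uA_0}\|\le1$. The choice $\lambda_{\max}(C+\boldsymbol\nu_2)\e^{2a}$ is always admissible. We do not claim the inequalities for $\sigma_0^2$ when \eqref{eq:V} fails, and by Proposition \ref{prop:counter} they can then be false.
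\item The assumption $b\ge1$ of \cite{DJ} is not needed. For the smallest admissible $\ell$, the observation length required by $(\mathcal T)$ is linear in the mixing time $1/c_2$, whereas $T_\star$ is at least quadratic in it up to a logarithm.
\item On the event of the theorem, $\|M\|_2^2\le16\|M\|_n^2/(9p\kl)$ for all $M$ by Proposition \ref{prop:cov}. If $A_0$ is $s$-sparse, taking $A=A_0$ therefore gives bounds in the Frobenius norm.
\end{enumerate}
\end{remark}

\section{Proof of the Main Result}\label{sec:proof}

The assumptions of Theorem \ref{thm}, with $(\mathcal T)$, are in force throughout this section. Write $\E_{i-1}=\E[\,\cdot\mid\mathcal F_{t_{i-1}}]$ and define
\[
p_i=\E_{i-1}[\chi_i],\quad m_i=\E_{i-1}[\chi_i\zeta_i],\quad
R=\frac{\e^{-\Delta_nA_0}-\Id+\Delta_nA_0}{\Delta_n},\quad
G=\frac1{\sqrt{\gamma T}}\sum_{i=1}^n(\chi_i\zeta_i-m_i)x_i^\top .
\]
We use three empirical covariance matrices,
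\[
\hat C=\frac1n\sum_{i=1}^nx_ix_i^\top,\qquad
\bar C=\frac1n\sum_{i=1}^np_ix_ix_i^\top,\qquad
\hat C^\eta=\frac1n\sum_{i=1}^n\chi_ix_ix_i^\top .
\]
Note that $\|M\|_n^2=\tr(M\hat C^\eta M^\top)$.

For $x\in B$, the exponential series gives $\|(\e^{-\Delta_nA_0}-\Id)x\|<b(\e^a-1)$. The inequality is strict because $A_0$ has no eigenvalue in $(-\infty,0]$, so that $-A_0x$ and $A_0^2x$ do not point in the same direction when $x\neq0$. Hence \eqref{eq:ar} yields
\begin{equation}\label{eq:chi}
\chi_i\|\zeta_i\|\le\eta_+,\qquad p_i\ge p\ \text{ if }X_{t_{i-1}}\in B,\qquad p_i=0\ \text{ otherwise.}
\end{equation}

We start from the usual basic inequality.

\begin{lemma}\label{lem:basic}
Let $h$ be convex and let $\hat A$ minimize $\mathcal L_n+h$. For $A\in\R^{d\times d}$ and $M=A-\hat A$,
\begin{multline*}
\|\hat A-A_0\|_n^2-\|A-A_0\|_n^2\\
\le-\|M\|_n^2+2\Big(\langle R,M\rangle_n+\frac1T\sum_{i=1}^nm_i^\top Mx_i+\sqrt{\frac\gamma T}\,\langle G,M\rangle+h(A)-h(\hat A)\Big).
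\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{eq:ar}, the derivative of $\mathcal L_n$ at $\hat A$ in the direction $M$ is
\begin{equation}\label{eq:der}
\langle\hat A-A_0+R,M\rangle_n+\frac1T\sum_{i=1}^n\chi_i\zeta_i^\top Mx_i .
\end{equation}
By optimality of $\hat A$ and convexity of $h$, it is at least $h(\hat A)-h(A)$. Now insert the definition of $G$ and the identity $2\langle\hat A-A_0,M\rangle_n=\|A-A_0\|_n^2-\|\hat A-A_0\|_n^2-\|M\|_n^2$.
\end{proof}

\subsection{Discretization Error}

Let $y=\Delta_n\|A_0\|_2$. The Frobenius norm is submultiplicative, so Taylor's formula gives $\Delta_n\|R\|_2\le\e^y-1-y\le y^2(\frac12+\frac16y\e^y)$. Since $\hat C^\eta\preceq\hat C$, we obtain
\begin{equation}\label{eq:disc}
\|R\|_n^2\le\frac{\lambda_{\max}(\hat C)}{\ku}\,\mathcal D,\qquad\text{where}\quad
\mathcal D=\Delta_n^2\ku\|A_0\|_2^4\Big(\frac12+\frac16y\e^y\Big)^2 .
\end{equation}

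\subsection{Concentration of the Empirical Covariance Matrix}

The next lemma is our only exponential inequality.

\begin{lemma}\label{lem:exp}
Let $Y_1,\dots,Y_n$ be bounded symmetric $q\times q$ random matrices, adapted to a filtration $(\mathcal G_i)_{i\in\mathbb Z}$. Let $\ell\in\N$, $\delta\in(0,1)$ and $K_i=\E[\e^{Y_i}-\Id\mid\mathcal G_{i-\ell}]$. With probability at least $1-\delta$,
\[
\sum_{i=1}^nY_i\preceq\sum_{i=1}^nK_i+\ell\log(q/\delta)\,\Id .
\]
\end{lemma}

\begin{proof}
Let $H$ be bounded, symmetric and $\mathcal G_{i-\ell}$-measurable. By (F1), and then by the tangent inequality for the convex function $\Phi$ at $H-K_i$,
\[
\E[\Phi(H-K_i+Y_i)\mid\mathcal G_{i-\ell}]\le\tr\big(\e^{H-K_i}(\Id+K_i)\big)\le\Phi(H).
\]
For $j\in[\ell]$, let $S_j$ be the sum of $Y_i-K_i$ over all $i\in[n]$ with $i\equiv j$ modulo $\ell$. Iterating the last display gives $\E\Phi(S_j)\le\Phi(0)=q$. By convexity again, $\E\Phi(\ell^{-1}\sum_jS_j)\le q$. As $\e^{\lambda_{\max}(H)}\le\Phi(H)$, Markov's inequality finishes the proof.
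\end{proof}

\begin{proposition}\label{prop:cov}
There is an event $\mathfrak C$ with $\P(\mathfrak C)\ge1-7\ep_0/8$ on which
\[
\hat C\preceq\tfrac54\ku\,\Id\qquad\text{and}\qquad\hat C^\eta\succeq\tfrac34\bar C\succeq\tfrac9{16}p\kl\,\Id .
\]
\end{proposition}

\begin{proof}
Let $0\preceq W_i\preceq b^2\Id$ be adapted, and put $\bar W=n^{-1}\sum_i\E[W_i\mid\mathcal G_{i-\ell}]$. Apply Lemma \ref{lem:exp} to $Y_i=\pm W_i/(5b^2)$ with $\delta=\ep_0/4$. We have $\e^{\theta x}-1\le(\e^\theta-1)x$ for $x\in[0,1]$ and $\theta\in\R$, as well as $5(\e^{1/5}-1)\le1.11$ and $5(1-\e^{-1/5})\ge0.9$. So each of the two inequalities
\begin{equation}\label{eq:chernoff}
0.9\,\bar W-\xi_\ell\Id\preceq\frac1n\sum_{i=1}^nW_i\preceq1.11\,\bar W+\xi_\ell\Id,
\qquad \xi_\ell=\frac{5\ell b^2}{n}\log\frac{4d}{\ep_0},
\end{equation}
fails with probability at most $\ep_0/4$.

First take $W_i=x_ix_i^\top$, the lag $\ell$ from $(\mathcal T)$, and $\mathcal G_i=\mathcal F_{t_{i-1}}$ for $i\ge1$, with $\mathcal G_i$ trivial for $i\le0$. Then $\xi_\ell\le5\kl/48$. The matrix $\E[W_i\mid\mathcal G_{i-\ell}]$ equals $C_\infty(B)$ if $i\le\ell$, and $\int_Bxx^\top P_{\ell\Delta_n}(X_{t_{i-1-\ell}},\mathrm dx)$ otherwise. Hence
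\[
\E\|\bar W-C_\infty(B)\|\le b^2\beta(\ell\Delta_n)\le\ep_0\kl/400,
\]
and $\|\bar W-C_\infty(B)\|\le\kl/50$ outside an event of probability $\ep_0/8$. Outside an event of probability $5\ep_0/8$, \eqref{eq:chernoff} therefore gives $\frac34\kl\,\Id\preceq\hat C\preceq\frac54\ku\,\Id$. By \eqref{eq:chi}, this implies $\bar C\succeq p\hat C\succeq\frac34p\kl\,\Id$.

Next take $W_i=\chi_ix_ix_i^\top$, lag one and $\mathcal G_i=\mathcal F_{t_i}$. Now $\bar W=\bar C$, and $(\mathcal T)$ gives $\xi_1\Id\preceq\frac5{48}p\kl\,\Id\preceq\frac5{36}\bar C$ on the event just constructed. The lower bound in \eqref{eq:chernoff} yields $\hat C^\eta\succeq(0.9-\frac5{36})\bar C\succeq\frac34\bar C$, at the cost of a further $\ep_0/4$.
\end{proof}

\subsection{Stochastic Error}

The theorem allows a failure probability of $\ep_0+\ep$, so confidence levels far below $\ep_0$ are never needed. In the remaining range, a tail bound for bounded increments suffices.

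\begin{proposition}\label{prop:noise}
For every $\ep\in(0,1)$ there is an event $\Lambda\subseteq\mathfrak C$ with $\P(\Lambda)>1-\ep_0-\ep$ on which
\[
\langle G,M\rangle\le16\|M\|_\star+8\sqrt{\log(2/\ep)}\,\|M\|_2\qquad\text{for all }M\in\R^{d\times d}.
\]
\end{proposition}

\begin{proof}
Define $\tau>0$ by $\e^{-\tau}=\ep\vee(\ep_0/8)$, and let $\theta_k=(\tau+5kw_k^2)^{1/2}$ for $k\in[d^2]$. Since $kw_k^2\le d^2$ and $\tau\le3\log(2/\ep_0)$, condition $(\mathcal T)$ gives $2b\eta_+\theta_k\le\sqrt{\gamma T}$.

\emph{One direction.} Fix $k$ and a matrix $U$ with $\|U\|_2=1$. Let $Y_i=\theta_k(\gamma T)^{-1/2}(\chi_i\zeta_i-m_i)^\top Ux_i$. Then $\E_{i-1}Y_i=0$, and $|Y_i|\le1$ by \eqref{eq:chi}. Using $\e^y\le1+y+y^2$ for $y\le1$ and \eqref{eq:V}, we find on $\mathfrak C$ that
\[
\sum_{i=1}^n\E_{i-1}[\e^{Y_i}-1]\le\frac{\theta_k^2}{\gamma T}\sum_{i=1}^n\E_{i-1}\big[(\zeta_i^\top Ux_i)^2\big]
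\le\frac{21\sigma^2\theta_k^2}{20\gamma}\tr(U\hat CU^\top)\le\frac32\theta_k^2 .
\]
As $\sum_iY_i=\theta_k\langle G,U\rangle$, Lemma \ref{lem:exp} with $q=\ell=1$ gives
\[
\P\big(\{\langle G,U\rangle>\tfrac52\theta_k\}\cap\mathfrak C\big)\le\e^{-\theta_k^2}\le\e^{-\tau}(32d^2/k)^{-k}.
\]

\emph{Union bound.} For each set of $k$ positions, take the net (F3) among the matrices supported there. This gives at most $\binom{d^2}{k}5^k\le(5\e d^2/k)^k$ matrices $U$. Since $\sum_{k\ge1}(5\e/32)^k<1$, there is an event $\Lambda\subseteq\mathfrak C$ with $\P(\Lambda)>\P(\mathfrak C)-\e^{-\tau}\ge1-\ep_0-\ep$ on which
\begin{equation}\label{eq:top}
H_k^2:=\sum_{j\le k}(G_j^\#)^2\le25\theta_k^2=25\tau+125\,kw_k^2\qquad\text{for all }k\in[d^2].
\end{equation}

\emph{The cut.} On $\Lambda$, let $k$ be the largest index with $G_k^\#>16w_k$. If there is none, put $k=0$ and $H_0=0$. If $k\ge1$, then $H_k^2\ge256\,kw_k^2$, so \eqref{eq:top} gives $H_k^2\le25\tau+H_k^2/2$. In both cases $H_k^2\le50\tau\le64\log(2/\ep)$. By the rearrangement and Cauchy--Schwarz inequalities,
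\[
\langle G,M\rangle\le\sum_{j\le k}G_j^\#M_j^\#+\sum_{j>k}16w_jM_j^\#\le H_k\|M\|_2+16\|M\|_\star.\qedhere
\]
\end{proof}

\subsubsection{Truncation Bias}

Put $\mathcal B=\sigma^2(1-p)/\Delta_n$. Since $\zeta_i$ is conditionally centered, $m_i=\E_{i-1}[(\chi_i-p_i)\zeta_i]$. We apply Cauchy--Schwarz to $v^\top m_i$ for unit vectors $v$, and use \eqref{eq:V} and \eqref{eq:chi}, to get
\[
\|m_i\|^2\le\tfrac{21}{20}\Delta_n\sigma^2p_i(1-p_i)\le\tfrac{21}{20}\Delta_n^2\mathcal B\,p_i .
\]
On $\mathfrak C$ we have $\bar C\preceq\frac43\hat C^\eta$, and therefore, for all $M$,
\begin{equation}\label{eq:bias}
\frac1T\sum_{i=1}^nm_i^\top Mx_i\le\sqrt{\tfrac{21}{20}\mathcal B}\;\frac1n\sum_{i=1}^n\sqrt{p_i}\,\|Mx_i\|
\le\sqrt{\tfrac{21}{20}\mathcal B\,\tr(M\bar CM^\top)}\le\sqrt{\tfrac75\mathcal B}\,\|M\|_n .
\end{equation}

\subsection{Proof of Theorem \ref{thm}}\label{sec:final}

\begin{proof}
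We work on $\Lambda$. Both penalties have the form $h(M)=\sum_j\lambda_jM_j^\#$ with nonincreasing weights. For the Lasso, $\lambda_j=\lL$ and we set $\lambda=\lL/\sqrt{\log(2\e d^2/s)}$. For Slope, $\lambda_j=\lS w_j$ and we set $\lambda=\lS$. Let $r=s\log(2\e d^2/s)\vee\log(2/\ep)$. From $s!\ge(s/\e)^s$ we get $\sum_{j\le s}w_j^2\le r$, and in both cases
\[
\lambda\ge96\sqrt{\gamma/T},\qquad\sum_{j\le s}\lambda_j^2\le\lambda^2r,\qquad\lambda w_j\le\lambda_j\ \text{ for }j>s .
\]
Let $\hat A$ be the estimator and $M=A-\hat A$. With $u=\lambda\sqrt r\,\|M\|_2$ and $z=\sum_{j>s}\lambda_jM_j^\#$, we claim that
\begin{equation}\label{eq:pen}
h(M)\le u+z,\qquad\lambda\|M\|_\star\le u+z,\qquad h(A)-h(\hat A)\le u-z .
\end{equation}
The first two bounds follow from Cauchy--Schwarz on the indices $j\le s$. For the third, label the positions by $j\in[d^2]$ so that $|A_{(j)}|$ is nonincreasing in $j$, and $|M_{(j)}|$ is nonincreasing for $j>s$, where $A_{(j)}=0$. For $j>s$, at most $j-1$ entries of $M$ exceed $|M_{(j)}|$ in absolute value, so $|M_{(j)}|\ge M_j^\#$. By rearrangement,
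\[
h(\hat A)\ge\sum_j\lambda_j|\hat A_{(j)}|\ge h(A)-\sum_{j\le s}\lambda_j|M_{(j)}|+\sum_{j>s}\lambda_j|M_{(j)}|\ge h(A)-u+z .
\]

Proposition \ref{prop:noise} and \eqref{eq:pen} give $2\sqrt{\gamma/T}\,\langle G,M\rangle\le\frac13(u+z)+\frac16u$. Writing $\mathcal S=\lambda^2r/(p\kl)$ and using Proposition \ref{prop:cov}, we obtain
\[
2\sqrt{\gamma/T}\,\langle G,M\rangle+h(M)+2\big(h(A)-h(\hat A)\big)\le\tfrac72u\le\tfrac{14}3\sqrt{\mathcal S}\,\|M\|_n .
\]
Moreover $\langle R,M\rangle_n\le\sqrt{5\mathcal D/4}\,\|M\|_n$ by \eqref{eq:disc}. We insert these two bounds and \eqref{eq:bias} into Lemma \ref{lem:basic}:
\begin{align*}
\|\hat A-A_0\|_n^2+h(M)-\|A-A_0\|_n^2
&\le2\Big(\sqrt{\tfrac54\mathcal D}+\sqrt{\tfrac75\mathcal B}+\tfrac73\sqrt{\mathcal S}\Big)\|M\|_n-\|M\|_n^2\\
&\le\Big(\sqrt{\tfrac54\mathcal D}+\sqrt{\tfrac75\mathcal B}+\tfrac73\sqrt{\mathcal S}\Big)^2\\
&\le\Big(\tfrac5{12}+\tfrac7{15}+\tfrac{49}{432}\Big)\big(3\mathcal D+3\mathcal B+48\mathcal S\big).
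\end{align*}
The last step is Cauchy--Schwarz, and the numerical factor equals $2153/2160<1$. Finally, $\eta_-\ge\eta/2$ implies $p\ge\P(\|\zeta_1\|\le\eta/2)$ and $1-p\le\P(\|\zeta_1\|\ge\eta/2)$. Thus $3\mathcal D+3\mathcal B\le\mathcal E$, and $48\mathcal S$ is at most the last term in a) and b), respectively.
\end{proof}

\section{Conclusion and Outlook}\label{sec:concl}

The oracle inequalities of \cite{DJ} follow from one exponential inequality, a union bound over sparse nets and a cut of the ordered noise entries. The proof of Proposition \ref{prop:noise} uses only bounded martingale differences and a bound on their conditional variances, so it may be useful in other regression problems with dependent data. We have not addressed whether the term $d^2$ in $(\mathcal T)$, which is also present in $T_\star$, can be reduced.

\appendix
\section{Auxiliary Results}\label{app}

Combining Corollary 4.4 and Propositions 4.5 and 4.7 of \cite{DJ}, the sample complexity $T_\star(\ep_0,\eta)$ is the maximum of the four numbers
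\begin{gather*}
\Big(\frac{52b\ku}{3\kl^2}\log\frac{32d}{\ep_0}\ \vee\ \frac{12b}{c_2}\log\frac{576b^2c_1}{c_2\ep_0}\Big)^2,\qquad 36\Delta_n^2b^2,\\
48\Delta_nb^2\,\frac{(1-p)\ku/\kl+p}{p\kl}\log\frac{4d}{\ep_0},\qquad
\frac{c_{1,\star}b^2\eta_+^2}{\gamma}\Big(d+\sqrt{\log(2/\ep_0)}\Big)^2 .
\end{gather*}
The universal constant $c_{1,\star}$ is not specified there, and we take $c_{1,\star}=20$. Replacing $\sigma_0^2$ by a larger $\sigma^2$ can only decrease $T_\star$.

\begin{lemma}\label{lem:T}
If $T\ge T_\star(\ep_0,\eta)$, then $(\mathcal T)$ holds.
\end{lemma}

\begin{proof}
The third number gives $p>0$ and the bound on $n$ involving $1/p$. The fourth gives the bound on $\gamma T$. Let $m=\sqrt T/(6b)$ and $\ell=\lceil m/\Delta_n\rceil$. By the second number $m\ge\Delta_n$, so $m\le\ell\Delta_n\le2m$. By the first,
\[
\frac n\ell\ge\frac T{2m}=3b\sqrt T\ge\frac{52b^2}{\kl}\log\frac{32d}{\ep_0}.
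\]
With $y=c_2\sqrt T/(12b)$, the first number also gives $c_1\e^{-y}\le c_2\ep_0/(576b^2)$. Hence
\[
\beta(\ell\Delta_n)\le c_1\e^{-2y}\le\frac{c_1\e^{-y}}{y}\le\frac{\ep_0}{48b\sqrt T}\le\frac{\ep_0\kl}{832b^2}.\qedhere
\]
\end{proof}

The last result is not used in the proof of Theorem \ref{thm}. It explains why \eqref{eq:V} appears in the statement.

\begin{proposition}\label{prop:counter}
There is a model satisfying $(\mathcal A_0)$, with $\Delta_n=1$, $b\ge1$ and $\eta\ge2b(\e^a-1)$, that has the following property. Take $\sigma^2=\sigma_0^2$, $A=A_0$, $s=d^2$, any $c_\star>0$, any $\ep\in(0,1)$ and the smallest permitted tuning parameters. Then, almost surely, both inequalities of Theorem \ref{thm} fail for all large $n$.
\end{proposition}

\begin{proof}
\emph{The model.} Let $A_0=\Id-12N$, where $N$ is the nilpotent shift matrix, so that $a\le13$. Let $v=d^{-1/2}(1,\dots,1)^\top$. Since $v^\top N^kv=(1-k/d)_+$, the number $J=\int_0^1v^\top\e^{-tA_0}v\dd t$ tends to $(\e^{11}-1)/11$ as $d\to\infty$. We can therefore fix $d$ with $J^2>24\e^{13}\ge24\e^a$.

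Let $Y$ be centered Gaussian with covariance $\int_0^\infty\e^{-tA_0}\e^{-tA_0^\top}\dd t$, let $e_1$ be the first coordinate vector, and put $B=\{x:e_1^\top x>0,\ \|x\|<b\}$ and $f(x)=e_1^\top x\,\1_B(x)$. As $b\to\infty$, the ratio $(\E f(Y))^2/\E f(Y)^2$ tends to $1/\pi$. Fix $b\ge1$ for which it exceeds $1/4$.

Let $K=8\e^{2a}$, $\rho>0$ and $\eta=\e^{-a}\rho^{-2}/2$. Let $Z$ be a standard Brownian motion plus an independent compound Poisson process, with large jumps $\rho^{-2}v$ at rate $\rho$ and small jumps $-\rho^{-2}v/K$ at rate $K\rho$. Then $Z$ is a martingale and $\mu$ has a positive density, so $(\mathcal A_0)$ holds. For small $\rho$ we have $\eta\ge2b(\e^a-1)$ and $\sigma_0^2\le2\e^a\rho^{-3}$. All $O$ and $o$ terms below refer to $\rho\to0$.

The law $\mu$ of $\int_0^\infty\e^{-tA_0}\dd Z_t$ converges weakly to that of $Y$. Indeed, with probability tending to one there is no jump before time $\rho^{-1/2}$, and the later jumps contribute at most $2\rho^{-1}\int_{\rho^{-1/2}}^\infty\|\e^{-tA_0}\|\dd t=o(1)$ in mean. Hence $\E f(X_0)^k\to\E f(Y)^k$ for $k=1,2$.

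\emph{The bias.} A large jump contributes a vector of norm at least $2\eta$ to $\zeta_1$, and a small jump one of norm at most $\eta/4$. Let $E$ be the event that there is exactly one jump in $(0,1]$ and that it is large. Outside an event of probability $O(\rho^2)$ that is independent of $X_0$, there is at most one jump and the Gaussian part of $\zeta_1$ has norm below $\eta/8$. There we have $\|\zeta_1\|>3\eta/2$ on $E$ and $\|\zeta_1\|<\eta/2$ off $E$, so that $1-\chi_1=\1_E$ if $X_0\in B$. It follows that $\P(\|\zeta_1\|\ge\eta/2)=\rho+O(\rho^2)$. By Cauchy--Schwarz and $\E\|\zeta_1\|^2=O(\rho^{-3})$, we also have, uniformly on $\{X_0\in B\}$,
\[
v^\top m_1=-\E_0[(1-\chi_1)v^\top\zeta_1]=-\E[\1_Ev^\top\zeta_1]+O(\rho^{-1/2})=-(J+o(1))/\rho .
\]

\emph{The two sides.} Fix a small $\rho$ and let $n\to\infty$. The tuning parameters tend to zero and $\ku\le b^2$, so the right-hand sides in Theorem \ref{thm} converge to $\mathcal E\le(6\e^a+o(1))\rho^{-2}$. Let $\hat A$ be either estimator, $h$ its penalty, and $M=ve_1^\top$. By optimality, \eqref{eq:der} is at most $h(M)$ in absolute value, and $h(M)\to0$. The ergodic theorem now gives, almost surely,
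\[
\langle\hat A-A_0,M\rangle_n\to-\E\big[f(X_0)\,v^\top(p_1Rx_1+m_1)\big]=\frac{J\,\E f(Y)+o(1)}{\rho},
\]
and $\lim_n\|M\|_n^2\le\E f(Y)^2+o(1)$. For small $\rho$, Cauchy--Schwarz yields $\liminf_n\|\hat A-A_0\|_n^2\ge J^2/(4\rho^2)$. Since $J^2/4>6\e^a$, this exceeds $\mathcal E$ when $\rho$ is small enough.
\end{proof}

In this example $T_\star$ is finite and does not depend on $n$, so the requirement $T\ge T_\star$ is met for all large $n$.

\end{document}
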